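\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{{\rm L}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The converse of the Gelfand--Graev--Piatetski-Shapiro theorem:
Discrete spectrum, multiplicities and support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $G/H$ is compact, the quasiregular representation on $\LL^2(G/H)$ is a
direct sum of irreducibles, its multiplicities are finite, and its support is
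countable. We determine which of these properties characterize cocompactness
for compactly generated groups. Countability of the support does, for every
closed subgroup $H$. In particular, a compactly generated group with countable
dual is compact. The first two properties do not, even jointly: there is a
non-uniform lattice whose quasiregular representation has just two irreducible
constituents. In the automorphism group of a regular tree we construct
non-uniform lattices without continuous spectrum. We also show that a lattice
in this group has finite multiplicities only if it is uniform. Thus a question
of Deitmar has a negative answer for every non-uniform lattice of this trace
class group.
\end{abstract}

\section*{Introduction}

A basic theorem of Gelfand, Graev and Piatetski-Shapiro \cite{GGP} describes the
representation $\pi$ of a locally compact group $G$ on $\LL^2(G/\Gamma)$ when
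$\Gamma$ is a uniform lattice. The operators $\pi(f)$, $f\in\LL^1(G)$, are
compact, and this has three consequences:
\begin{itemize}
\item[(D)] $\pi$ is a direct sum of irreducible representations.
\item[(M)] Every irreducible representation has finite multiplicity in $\pi$.
\item[(S)] The support of $\pi$ in the unitary dual $\widehat G$ is countable.
\end{itemize}
It is elementary that compactness of the operators in turn forces $G/\Gamma$ to
be compact, see for instance \cite{De}. The converse problem asks whether the
purely spectral properties (D), (M) and (S) already do so.

For lattices in semisimple Lie groups the answer comes from the theory of
Eisenstein series \cite{La}. Here (M) always holds, while cusps produce
continuous spectrum, so that (D) characterizes the uniform lattices. An
explicit statement is given by Bhagwat and Pisolkar \cite[Theorem 3.2]{BP}.
Cusps have the same effect on quotients of trees, see Efrat \cite{Ef} and the
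recent paper of Hong and Kwon \cite{HK}. These results depend on a precise
description of $G/\Gamma$ near infinity, which is not available for lattices in
general. Deitmar \cite{De} recorded as an open question whether (M) holds for
all lattices.

Two known examples indicate the proper setting for these problems. For the
non-uniform metabelian lattices of Bader, Caprace, Gelander and Mozes
\cite{BCGM}, the representation $\pi$ extends to a compact group and satisfies
(D) and (M); but there $G$ is not compactly generated. For
$\ZZ^2\rtimes\SL(2,\ZZ)$ in $\RR^2\rtimes\SL(2,\RR)$, Fourier expansion along
the fibres produces infinitely many copies of the irreducible representation on
$\LL^2(\RR^2)$, compare \cite{ALMR}. This answers Deitmar's question in its
widest form, but with a group which is not trace class \cite{DD}, and hence
unsuited to the trace formula. We are not aware of previous answers to the
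converse problem for compactly generated groups, or to the multiplicity
question for trace class groups. The present paper supplies both.

A related problem concerns the regular representation. Baggett \cite{Ba} proved
that a group with discrete dual is compact, whereas Fell's group
$\QQ_p\rtimes\ZZ_p^\times$ is noncompact and has countable dual. Such groups
were studied further by Wang \cite{Wa} and Taylor \cite{Ta}. It will turn out
that none of the noncompact ones is compactly generated.

The first section contains the positive result: if $G$ is compactly generated
and $H$ is any closed subgroup, then (S) holds for $\LL^2(G/H)$ iff $G/H$ is
compact. The proof needs no structure theory. It adapts a classical fact about
orthogonal polynomials, namely that a Jacobi matrix whose off-diagonal entries
are bounded below has a spectrum of positive capacity \cite{ST}.

The second section deals with the automorphism group of a regular tree. This
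group is compactly generated and trace class, and its representation theory is
close to that of a simple group of rank one \cite{Ol,FN}. Nevertheless (D) and
(M) exchange their roles. Now (M) characterizes the uniform lattices, and (D)
holds for many non-uniform ones. The second statement rests on a localization
result which is proved in the appendix. In the third section we show that for
compactly generated groups even (D) and (M) together do not imply
cocompactness.

We close the introduction by fixing some terminology. Groups are locally
compact and second countable, and representations are unitary and strongly
continuous. We write $\mu_G$ for left Haar measure, $\Delta_G$ for the modular
function, and $\chi_B$ for the indicator function of a set $B$. Let $H$ be a
closed subgroup and $\nu$ a quasi-invariant Radon measure on $X=G/H$. The
{\bf quasiregular representation} acts on $\LL^2(X,\nu)$ by
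\[
 (\pi(g)\xi)(x)=\Big(\frac{d(g\nu)}{d\nu}(x)\Big)^{1/2}\xi(g^{-1}x).
\]
It preserves positivity, and for every Borel set $B\subset X$
\begin{equation}\label{transport}
 \|\chi_B\,\pi(g)\xi\|^2=\int_X\chi_B(gx)\,|\xi(x)|^2\,d\nu(x).
\end{equation}
The {\bf multiplicity} of $\sigma\in\widehat G$ is
$\dim{\rm Hom}_G(\sigma,\pi)$. The {\bf support} of $\pi$ is the set of all
$\sigma\in\widehat G$ weakly contained in $\pi$, i.e., the spectrum of the
$C^*$-algebra $\pi(C^*(G))$; see \cite{Di}. It is closed, so (D) does not
imply (S). A {\bf lattice} is a discrete subgroup of finite covolume, and it is
{\bf uniform} if it is cocompact.

\section{Countable support and cocompactness}

In this section $\pi$ is the quasiregular representation on an arbitrary
homogeneous space $X=G/H$. We study a single operator $T=\pi(f)$. If the support
of $\pi$ is countable, high powers of $T$ are extremely close to polynomials of
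low degree. If $X$ is noncompact this is impossible, because high powers move a
definite amount of mass to places which those polynomials cannot reach.

The first lemma is well known.

\begin{lemma}\label{count}
Let $f\in\LL^1(G)$ be selfadjoint. If $\pi(f)$ has uncountable spectrum, then
the support of $\pi$ has the cardinality of the continuum.
\end{lemma}
\begin{proof}
Let $t\ne0$ belong to the spectrum of $T=\pi(f)$. Evaluation at $t$ is a pure
state of the $C^*$-algebra generated by $T$, and it extends to a pure state
$\omega$ of $\pi(C^*(G))$. The associated irreducible representation $\sigma$
and cyclic vector $\xi$ satisfy
$\|\sigma(T)\xi-t\xi\|^2=\omega(T^2)-2t\omega(T)+t^2=0$. So $t$ is an
eigenvalue of $\sigma(T)$ for some $\sigma$ in the support. By separability each
$\sigma(T)$ has only countably many eigenvalues, whereas an uncountable compact
subset of $\RR$ has the cardinality of the continuum. The cardinality of
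$\widehat G$ is not larger than that.
\end{proof}

\begin{lemma}\label{approx}
Let $M\ge1$, let $E\subset[-M,M]$ be nonempty, compact and countable, and let
$0<\epsilon<1$. There exists $k\ge1$ such that for every $m\ge k$ some
polynomial $p$ of degree less than $k$ satisfies
\[ \sup_{t\in E}|t^m-p(t)|\le\epsilon^k(2M)^{m+k}. \]
\end{lemma}
\begin{proof}
Write $E=\{z_1,z_2,\ldots\}$, allowing repetitions. The intervals
$|t-z_j|<2M\epsilon^{2^j}$ cover $E$, hence so do the first $J$ of them for
some $J$. The polynomial $Q(t)=\prod_{j=1}^J(t-z_j)^{2^{J-j}}$ has degree
$k=2^J-1$, and on $E$ we have
$|Q|\le(2M)^k\epsilon^{2^J}\le(2M\epsilon)^k$.

Now write $t^m=Q(t)R(t)+p(t)$ with $\deg p<k$. Expanding $t^m/Q(t)$ at infinity
shows that $R(t)$ is the sum of all monomials of degree $m-k$ in $t$ and the $k$
roots of $Q$, listed with multiplicity. There are $\binom mk\le2^m$ such
monomials. Hence $|R|\le(2M)^m$ on $E$.
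\end{proof}

\begin{prop}\label{uncount}
Assume that $G$ is compactly generated and that $X$ is not compact. Then
$\pi(f)$ has uncountable spectrum for some selfadjoint $f\in\LL^1(G)$.
\end{prop}
\begin{proof}
Let $S$ be a compact symmetric neighborhood of the identity which generates $G$,
and normalize $\mu_G(S)=1$. Put $f=c\,\Delta_G^{-1/2}\chi_{S^3}$, with $c$ so
large that $f\ge1$ on $S^3$. Then $f$ is selfadjoint; let $T=\pi(f)$. For
$g\in G$ and $s\in S$ we have $\chi_{gS}*f\ge\chi_{gsS}$, because
$x^{-1}y\in S^3$ whenever $x\in gS$ and $y\in gsS$. Since $f\ge\chi_S$,
induction gives
\begin{equation}\label{conv}
 f^{*(m+1)}\ge\chi_{gS}\qquad(g\in S^m).
\end{equation}

Let $x_0=eH$ and $B_n=S^nx_0$. These compact sets increase strictly, since
$B_{n+1}=B_n$ would imply $X=B_n$. Put $\xi=\chi_{B_1}$ and
$\eta=\pi(\chi_S)\xi$. Then $\eta$ is nonnegative and vanishes outside $B_2$,
and $\eta\ne0$ because $\langle\eta,\xi\rangle>0$. From (\ref{conv}) we obtain
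\begin{equation}\label{dominate}
 T^{m+1}\xi\ge\pi(g)\eta\ge0\qquad(g\in S^m).
\end{equation}
Finally choose a finite set $F\subset S^2$ with $S^2\subset SF$, so that
$S^{m+1}\subset SF^m$ for all $m\ge1$.

Now let $k\ge1$ and $C=X\setminus B_{3k-2}$. Pick $g_0\in S^{3k}$ with
$g_0x_0\notin B_{3k-1}$; then $Sg_0x_0\subset C$. Consider a point
$x=sx_0\in B_2$, where $s\in S^2$. Since
$g_0s^{-1}\in S^{3k+2}\subset SF^{3k+1}$, there is $y\in F^{3k+1}$ with
$yx\in Sg_0x_0\subset C$. Hence (\ref{transport}) gives
\[ \sum_{y\in F^{3k+1}}\|\chi_C\,\pi(y)\eta\|^2\ge\|\eta\|^2. \]
As $F^{3k+1}\subset S^{6k+2}$, we conclude from (\ref{dominate}) that
$\|\chi_C\,T^{6k+3}\xi\|\ge|F|^{-2k}\|\eta\|$. On the other hand $p(T)\xi$
vanishes on $C$ if $\deg p<k$. Therefore
\begin{equation}\label{lower}
 \|T^{6k+3}-p(T)\|\ge|F|^{-2k}\,\|\eta\|/\|\xi\|
 \qquad(k\ge1,\ \deg p<k).
\end{equation}

Suppose that the spectrum of $T$ is countable. Let $M=\max(1,\|T\|)$ and choose
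$\epsilon>0$ with $\epsilon(2M)^{10}|F|^2<\min(1,\|\eta\|/\|\xi\|)$. Lemma
\ref{approx} provides $k$ and $p$ for which the left hand side of (\ref{lower})
is at most $\epsilon^k(2M)^{10k}$. This is a contradiction.
\end{proof}

\begin{thm}\label{support}
Let $G$ be compactly generated and let $H$ be a closed subgroup. The following
are equivalent:
\begin{itemize}
\item[(a)] $G/H$ is compact.
\item[(b)] $\pi(f)$ is compact for all $f\in\LL^1(G)$.
\item[(c)] The support of $\pi$ is countable.
\end{itemize}
If these conditions fail, the support has the cardinality of the continuum.
\end{thm}
\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are classical. If $\nu$ is
defined by a continuous rho-function, then $\pi(f)$ has a continuous kernel for
$f\in C_c(G)$, so it is a Hilbert--Schmidt operator when $X$ is compact. Moreover,
a separable $C^*$-algebra of compact operators has countable spectrum. The
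remaining statements follow from Proposition \ref{uncount} and Lemma
\ref{count}.
\end{proof}

Fell's group, with $H$ trivial, shows that compact generation cannot be
dropped. For general groups we obtain the following.

\begin{cor}\label{dual}
Let $G$ be arbitrary. If the support of $\pi$ is countable, then every
compactly generated open subgroup of $G$ has compact orbits on $X$. In
particular, a group with countable reduced dual is an increasing union of
compact open subgroups, and it is compact if it is compactly generated.
\end{cor}
\begin{proof}
Let $L$ be a compactly generated open subgroup. An orbit $Lx$ is open, and $L$
acts on the subspace $\LL^2(Lx)$ by a quasiregular representation. If $Lx$ is
not compact, Proposition \ref{uncount} yields a selfadjoint
$f\in\LL^1(L)\subset\LL^1(G)$ such that $\pi(f)$ has uncountable spectrum. This
contradicts Lemma \ref{count}. For the second statement take $H$ trivial, and
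note that $G$ is an increasing union of compactly generated open subgroups.
\end{proof}

\section{Multiplicities and discrete spectrum for tree lattices}

We now let $G=\Aut(\mathcal T)$, where $\mathcal T$ is the regular tree of
degree $d=q+1\ge3$. We fix a vertex $o$ with stabilizer $K$. The group $G$ is
unimodular, and a subgroup $\Gamma$ is discrete iff its vertex stabilizers
$\Gamma_x$ are finite. In that case $Kg\Gamma\mapsto\Gamma g^{-1}o$ identifies
the $K$-orbits in $G/\Gamma$ with the $\Gamma$-orbits of vertices. If
$\mu_G(K)=1$, the orbit corresponding to $\Gamma x$ has measure
$1/|\Gamma_x|$. See \cite{BL} for these facts. For a compact subgroup
$L\subset G$, we let $P_L$ denote the projection of $\LL^2(G/\Gamma)$ onto the
$L$-fixed vectors.

We first translate (M) into a condition on the finite groups $\Gamma_x$.

\begin{defn}
For a path $c=(x_0,\ldots,x_k)$ without backtracking, let $U(c)$ be the
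subgroup of $G$ fixing all vertices at distance at most one from $c$. For
$k\ge1$, the group $U(x_1,\ldots,x_k)$ permutes the $q$ neighbors of $x_0$ other
than $x_1$. It induces all $q!$ permutations, and the kernel is $U(c)$. We call
$c$ {\bf full at $x_0$} if $\Gamma\cap U(x_1,\ldots,x_k)$ also induces all $q!$
permutations. Fullness at $x_k$ is defined symmetrically, and $c$ is
{\bf deficient} if it is full at neither end.
\end{defn}

The projection used in the next proof, and its orthogonality property
(\ref{orth}), come from Ol'shanskii's construction of the cuspidal
representations of $G$; see \cite{Ol} and \cite[Chapter III]{FN}.

\begin{lemma}\label{deficient}
Let $\Gamma\subset G$ be discrete. If for some $k\ge1$ there are infinitely many
$\Gamma$-orbits of deficient paths of length $k$, then some irreducible
representation has infinite multiplicity in $\LL^2(G/\Gamma)$.
\end{lemma}
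\begin{proof}
Fix a path $c=(x_0,\ldots,x_k)$, and let $U=U(c)$, $U_1=U(x_1,\ldots,x_k)$ and
$U_2=U(x_0,\ldots,x_{k-1})$. The stabilizer $N$ of the set $\{x_0,\ldots,x_k\}$
is compact and open. It normalizes $U$ and permutes $U_1$ and $U_2$. Since
$U_1/U$ and $U_2/U$ commute,
\[ Q=(P_U-P_{U_1})(P_U-P_{U_2})=P_U-P_{U_1}-P_{U_2}+P_{U_1U_2} \]
is an orthogonal projection commuting with $\pi(N)$. We claim that
\begin{equation}\label{orth}
 Q\,\pi(g)\,Q=0\qquad(g\notin N).
\end{equation}
Let $\mathcal T_1$ be the half-tree containing $x_0$ which is cut off by the
first edge of $c$, and define $\mathcal T_2\ni x_k$ by the last edge. A path of
length $k$ meeting both has the same vertices as $c$. So we may assume that $gc$
misses $\mathcal T_1$. Let $R$ be the group fixing every vertex outside
$\mathcal T_1$. It also fixes $x_0$, whence $R\subset U(gc)=gUg^{-1}$. Moreover
$U_1=UR$, so that $P_{U_1}=P_UP_R$. For $\xi$ in the range of $Q$, the vector
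$\pi(g)\xi$ is fixed by $R$. It is therefore annihilated by $P_U-P_{U_1}$, which
proves (\ref{orth}).

Next we show that the range $W$ of $Q$ is infinite-dimensional. Every path of
length $k$ has the form $g^{-1}c$. If it is deficient, then $U_ig\Gamma$
consists of $n_i\ge2$ orbits of $U$, all of equal measure, for $i=1,2$. The
indicator function $\xi$ of $Ug\Gamma$ then satisfies
\[
 \langle Q\xi,\xi\rangle
 =\Big(1-\frac1{n_1}-\frac1{n_2}\Big)\|\xi\|^2+\|P_{U_1U_2}\xi\|^2>0 .
\]
So $Q\xi$ is nonzero, and it is supported in $Ng\Gamma$. By assumption this
happens for infinitely many disjoint sets $Ng\Gamma$.

Hence some irreducible representation $\tau$ of the finite group $N/U$ has
infinitely many orthogonal copies $W_1,W_2,\ldots$ in $W$. Let $\cH_j$ be the
closed $G$-invariant subspace generated by $W_j$. By (\ref{orth}) these spaces
are mutually orthogonal, and $\cH_j$ is the orthogonal sum of the $\pi(g)W_j$,
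$g\in G/N$. Thus each $\cH_j$ carries ${\rm Ind}_N^G\tau$. An operator on
$\cH_j$ commuting with $G$ preserves $Q\cH_j=W_j$. It is scalar on $W_j$ by
Schur's lemma, and hence on $\cH_j$. So ${\rm Ind}_N^G\tau$ is irreducible.
\end{proof}

\begin{thm}\label{mult}
A discrete subgroup $\Gamma\subset\Aut(\mathcal T)$ is cocompact iff all
multiplicities in $\LL^2(G/\Gamma)$ are finite.
\end{thm}
\begin{proof}
Suppose that the multiplicities are finite, but that $\Gamma$ is not cocompact.
The $\Gamma$-invariant function $h(x)={\rm dist}(x,\Gamma o)$ is unbounded, so
K\"onig's lemma gives a ray $o=x_0,x_1,\ldots$ with $h(x_n)=n$. Write $\Gamma_n$
for $\Gamma_{x_n}$. By Lemma \ref{deficient}, for each $k$ there is $n(k)\ge1$
such that no deficient path of length at most $k$ contains a vertex with
$h\ge n(k)$. Put $n_0=n(2)$ and $b=|\Gamma_{n_0}|$.

\smallskip\noindent{\em The ray is a cusp.}
Call $n\ge1$ {\em rising} if $\Gamma_n$ fixes $x_{n+1}$ and is transitive on the
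other $q$ neighbors of $x_n$. Call it {\em falling} if the same holds with
$x_{n-1}$ in place of $x_{n+1}$. These properties exclude each other, since
$q\ge2$. No element of $\Gamma$ maps $x_{n-1}$ to $x_{n+1}$. Therefore $n$ is
rising if $(x_n,x_{n+1})$ is full at $x_n$, and $n+1$ is falling if that edge is
full at $x_{n+1}$. If some $n\ge n_0$ were not rising, all larger indices would
be falling. This would give an infinite chain
$\Gamma_{n+1}\supsetneq\Gamma_{n+2}\supsetneq\cdots$ of finite groups. Hence
every $n\ge n_0$ is rising, and
\begin{equation}\label{cusp}
 \Gamma_n\subset\Gamma_{n+1},\qquad|\Gamma_n|=b\,q^{n-n_0}\qquad(n\ge n_0).
\end{equation}

\smallskip\noindent{\em The case $q\ge3$.}
Given $k$, let $m\ge n(k)+n_0+k$. For $m-k\le j<m$ the path
$(x_j,\ldots,x_m)$ is not full at $x_m$, because $\Gamma_m$ fixes $x_{m+1}$. So
it is full at $x_j$, which means that $\Gamma\cap U(x_j,\ldots,x_m)$ has index
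$q!$ in $\Gamma\cap U(x_{j+1},\ldots,x_m)$. All these groups lie in $\Gamma_m$,
whence $(q!)^k$ divides $|\Gamma_m|$. By (\ref{cusp}), $(q-1)^k$ divides $b$.
For large $k$ this is absurd.

\smallskip\noindent{\em The case $q=2$.}
Let $n>n_0$. The vertices $\gamma x_i$, with $\gamma\in\Gamma_n$ and
$n_0\le i\le n$, form a complete binary tree with root $x_n$. Its levels are
given by $h$, and $\Gamma_n$ is transitive on each of them. The stabilizer in
$\Gamma$ of a vertex of this tree fixes all its ancestors. The group $P$ induced
by $\Gamma_n$ on the tree is a $2$-group of order at least $2^{n-n_0}$. Let $A$
be a maximal abelian normal subgroup of $P$. It is its own centralizer, so
$|P|\le|A|\cdot|\Aut(A)|$. Let $j\ge n_0$ be minimal such that $A$ fixes $x_j$.
Then $|A|\le b\,2^{j-n_0}$ by (\ref{cusp}). We obtain a contradiction, for large
$n$, by bounding $j$ independently of $n$. We may assume $j>n_0$.

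Say that $A$ {\em flips} a vertex if some element of $A$ interchanges its two
children. Since $A$ is normal, this depends only on the level of the vertex. By
minimality $A$ flips $x_j$. Suppose that $a\in A$ interchanges the children
$y,z$ of a vertex $v$, and that these are not leaves. The path $(y,v,z)$ is full
at one end, say at $y$. So some $g\in P$ interchanges the children of $y$ and
fixes those of $z$. Then $gag^{-1}a^{-1}\in A$ interchanges the children of $y$.
By induction, $A$ is transitive on each level of the subtree below $x_j$. In
particular $|A|\ge2^{j-n_0}$, so $A$ has index at most $b$ in $P_{x_j}$. Two
vertices $y,z$ on the same level below $x_j$ have the same stabilizer in the
abelian group $A$. It follows that
\begin{equation}\label{orbit}
 |\Gamma_y\,z|\le[P_y:A\cap P_y]\le b .
\end{equation}

Now fix $r$ with $2^{r-1}>b$, and suppose that $j\ge n(2r)+n_0+r$. Choose
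descending paths $y_1,\ldots,y_r$ and $z_1,\ldots,z_r$ starting at the two
children of $x_j$, and let $\Gamma(s,t)=\Gamma_{y_s}\cap\Gamma_{z_t}$. We claim
that $[\Gamma(1,1):\Gamma(s,t)]=2^{s+t-2}$. If $s=1$ or $t=1$ this follows from
(\ref{cusp}), since $\Gamma(s,1)=\Gamma_{y_s}$ and $\Gamma(1,t)=\Gamma_{z_t}$.
For $1\le s,t<r$, let $c$ be the path from $y_s$ to $z_t$. As $\mathcal T$ is
trivalent, $\Gamma\cap U(c)=\Gamma(s+1,t+1)$. Since $c$ is not deficient, this
group has index $2$ in $\Gamma(s,t+1)$ or in $\Gamma(s+1,t)$. The claim follows
by induction on $s+t$. Hence
$|\Gamma_{y_r}z_r|=[\Gamma(r,1):\Gamma(r,r)]=2^{r-1}>b$, contrary to
(\ref{orbit}). Thus $j<n(2r)+n_0+r$, which is the required bound.

\smallskip
The converse is part of the classical theorem.
\end{proof}

\begin{rem}
The theorem applies to arithmetic lattices as well. For a prime power $q$, the
group ${\rm PGL}(2,\FF_q[t])$ is a non-uniform lattice in $\Aut(\mathcal T)$,
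and as such it violates (M).
\end{rem}

We turn to property (D). Here we use quotient rays which are too irregular to
carry Eisenstein series. Comparable effects for the Laplacian on radial trees
were found by Breuer \cite{Br}.

Let $u_1,u_2,\ldots$ be independent random variables, equal to $1$ with
probability $2/3$ and to $q$ with probability $1/3$. Put $u_0=d$ and
$l_n=d-u_n$ for $n\ge0$, and define
\begin{equation}\label{weights}
 m_n=m_{n-1}\,l_n/u_n\quad(n\ge1),\qquad w_n=\frac1{u_nm_n}\quad(n\ge0).
\end{equation}
Then $\log_q(m_n/m_0)$ is a random walk with steps $\pm1$ and drift $1/3$.
Almost surely, therefore, $\sum w_n<\infty$ and we can choose $m_0$ to be a power
of $q$ so large that all $m_n$ are integers.

Attach a cyclic group of order $u_nm_n$ to the vertex $n$ of the ray $\NN_0$,
and one of order $m_n$ to the edge $\{n,n+1\}$. The edge group embeds in the
adjacent vertex groups with indices $u_n$ and $l_{n+1}$. So the Bass--Serre tree
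\cite{Se} of this graph of groups is $\mathcal T$. The fundamental group acts on
it with finite stabilizers, and we let $\Gamma_u$ be its image in $G$. Since the
quotient is infinite and $\sum w_n<\infty$, the group $\Gamma_u$ is a
non-uniform lattice.

\begin{thm}\label{discrete}
Almost surely, $\LL^2(G/\Gamma_u)$ is a direct sum of irreducible
representations. Those constituents which have a nonzero $K$-fixed vector occur
with multiplicity one.
\end{thm}
\begin{proof}
Up to a constant factor in the norm, the space of $K$-fixed vectors is
$\ell^2(\NN_0,w)$. The unital algebra $C_c(K\backslash G/K)$ is generated by the
adjacency operator of $\mathcal T$ \cite[Chapter II]{FN}, which acts on this
space by
\begin{equation}\label{jacobi}
 (J\phi)(n)=u_n\phi(n+1)+l_n\phi(n-1).
\end{equation}
By Proposition \ref{local} below, $J$ almost surely has an orthonormal basis of
eigenvectors $\phi_i$ with distinct eigenvalues. Let $\cH_i$ be the closed
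$G$-invariant subspace generated by $\phi_i$. For all $g\in G$ we have
$P_K\pi(g)\phi_i\in\CC\phi_i$. Hence the $\cH_i$ are mutually orthogonal, and
$P_K\cH_i=\CC\phi_i$. Since $\phi_i$ is cyclic, $\cH_i$ is irreducible. Different
eigenvalues give inequivalent representations.

The orthogonal complement of $\bigoplus_i\cH_i$ has no nonzero $K$-fixed vector.
It is thus a direct integral of irreducible representations without such
vectors. By Ol'shanskii's classification (\cite{Ol}, \cite[Chapter III]{FN}), $G$
is of type I and every irreducible representation without nonzero $K$-fixed
vectors is square-integrable. So there are only countably many classes of them,
and the direct integral is a direct sum.
\end{proof}

By Theorem \ref{support}, the countably many constituents of
$\LL^2(G/\Gamma_u)$ have uncountable closure in $\widehat G$. By Theorem
\ref{mult}, one of them occurs infinitely often.

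\section{A non-uniform lattice with two irreducible constituents}

It remains to decide whether (D) and (M) together imply cocompactness. The
following theorem shows that they do not. The idea is to keep an arithmetic
quotient fixed and to enlarge the group acting on it.

\begin{thm}\label{irred}
There exist a compactly generated group $G$ and a non-uniform lattice
$\Gamma\subset G$ such that the orthogonal complement of the constants in
$\LL^2(G/\Gamma)$ is irreducible.
\end{thm}

Let $p$ be an odd prime. The group $\Gamma_1=\SL(2,\FF_p[t])$ is a non-uniform
lattice in the compactly generated group $G_1=\SL(2,\FF_p((t^{-1})))$, see
\cite[Chapter II]{Se}. Let $X=G_1/\Gamma_1$, with base point $x_0$ and invariant
probability measure $\nu$. By the theorem of Howe and Moore \cite{HM} the action
is mixing: $\nu(gB\cap C)\to\nu(B)\nu(C)$ as $g\to\infty$ in $G_1$, for all Borel
sets $B,C$.

Let $V$ be the kernel of $\SL(2,\FF_p[[t^{-1}]])\to\SL(2,\FF_p)$. It is compact
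and open, and $V\cap\Gamma_1$ is trivial. So $v\mapsto vx_0$ identifies $V$ with
a compact open set $Y\subset X$. The successive quotients of the congruence
filtration of $V$ are copies of the perfect Lie algebra
$\mathfrak{sl}(2,\FF_p)$, and commutators induce the Lie bracket. Hence three
suitable elements generate a dense subgroup $\Lambda$ of $V$. We give $\Lambda$
the discrete topology and let it act on $X$ by
\[
 \lambda\cdot(vx_0)=v\lambda^{-1}x_0\quad(v\in V),\qquad
 \lambda\cdot x=x\quad(x\notin Y).
\]
These homeomorphisms preserve $\nu$ and commute with $V$. Thus the amalgamated
product
\[ G=G_1*_V(V\times\Lambda) \]
acts on $X$. Since $V$ is compact and open in both factors, $G$ carries a group
topology in which $V$ is a compact open subgroup. It is second countable and
compactly generated, and it acts continuously and transitively, preserving $\nu$.
The stabilizer $\Gamma$ of $x_0$ meets $V$ trivially. So $\Gamma$ is a
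non-uniform lattice with $G/\Gamma=X$.

The next lemma is a variant of Shimizu's lemma for Fuchsian groups.

\begin{lemma}\label{separate}
The sets $gY$, $g\in G_1$, separate the points of $X$.
\end{lemma}
\begin{proof}
Belonging to the same sets $gY$ is a $G_1$-invariant equivalence relation. The
class of $x_0$ is therefore $Lx_0$, for a subgroup $L$ with
$\Gamma_1\subset L\subset V\Gamma_1$. We have to show that $L\cap V$ is trivial.

The first column of any matrix in $V\Gamma_1$ has maximum norm at least $1$. Let
$v\in L\cap V$ have first column $(a,c)$, so that $|c|<1$. If $c\ne0$, choose
$z\in\FF_p[t]$ with $|a/c+z|<1$. Then
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)v\in L$ has first
column $(a+zc,c)$ of norm less than $1$, which is impossible. Hence $c=0$, i.e.,
$v$ preserves the first coordinate axis. As $\SL(2,\FF_p)$ normalizes $L\cap V$,
the matrix $v$ preserves all $p+1$ lines defined over $\FF_p$. So it is scalar,
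and therefore the identity.
\end{proof}

For a Borel set $B\subset X$, let $\LL^2_0(B)$ be the space of functions in
$\LL^2(X)$ which vanish outside $B$ and have integral zero. Its orthogonal
complement consists of the functions which are a.e.\ constant on $B$. Our use of
these spaces follows a familiar pattern from the study of Koopman
representations of full groups.

\begin{proof}[Proof of Theorem \ref{irred}]
Let $R$ be a bounded selfadjoint operator commuting with $\pi(G)$. It preserves
$\LL^2_0(X)$, and we show that it is scalar on this space. The family of closed
$R$-invariant subspaces is stable under intersections, orthogonal complements
and the action of $G$. It contains $\LL^2_0(Y)$, which is the orthogonal
complement of the $\Lambda$-fixed vectors because $\Lambda$ is dense in $V$.

Let $B$ be a nonempty finite intersection of sets $gY$, $g\in G_1$. Then
$0<\nu(B)<1$, and $\LL^2_0(B)$ is $R$-invariant, being the intersection of the
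corresponding spaces $\LL^2_0(gY)$. If $g\in G_1$ satisfies
$\nu(B\setminus gY)>0$, then
\[ \LL^2_0(gY\setminus B)=\LL^2_0(gY)\cap\LL^2_0(B)^\perp \]
is $R$-invariant too. The function $\psi_B=\chi_B-\nu(B)$ is orthogonal to
$\LL^2_0(B)$ and to $\LL^2_0(gY\setminus B)$, hence so is $R\psi_B$. In other
words, $R\psi_B$ is a.e.\ constant on $B$ and on $gY\setminus B$.

Given two subsets of $X\setminus B$ of positive measure, mixing provides $g$ such
that $gY$ meets both in positive measure and $\nu(B\setminus gY)>0$. It follows
that $R\psi_B$ is a.e.\ constant on all of $X\setminus B$. Since its integral is
zero, $R\psi_B=r_B\psi_B$ for some $r_B\in\RR$.

If $B\subset gY$, then
$\langle\psi_B,\psi_{gY}\rangle=\nu(B)(1-\nu(Y))\ne0$. Therefore
$r_B=r_{gY}=r_Y$. The functions $\chi_B$ span a selfadjoint subalgebra of
$C_0(X)$ which vanishes nowhere, and which separates points by Lemma
\ref{separate}. By the Stone--Weierstrass theorem it is dense. Hence the $\psi_B$
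span a dense subspace of $\LL^2_0(X)$, on which $R$ is the scalar $r_Y$.
\end{proof}

\section*{Concluding remarks}

For compactly generated groups, a noncompact quotient always produces a
continuum of weakly contained representations. It need not produce continuous
spectrum. In Section 2 the continuum arises as the closure of countably many
constituents, and in Section 3 it lies in the closure of a single point of
$\widehat G$, apart from the trivial representation. In particular the group of
Section 3 is not CCR.

This leaves one intermediate case which we have not decided, namely (D) and (M)
together for CCR groups. For semisimple Lie groups (D) alone implies
cocompactness, and for $\Aut(\mathcal T)$ the same is true of (M). These two
classes suggest the following.

\bigskip\noindent
{\bf Conjecture:} A lattice in a compactly generated CCR group which satisfies
both (D) and (M) is uniform.

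\appendix
\section{Localization on the quotient ray}

Here we prove the statement about the operator (\ref{jacobi}) which was needed
for Theorem \ref{discrete}. For Schr\"odinger operators with Bernoulli
potentials, the analogous result is due to Carmona, Klein and Martinelli
\cite{CKM}. We follow the large deviation approach of \cite{Bu,JZ}. Since our
operator is not of the form treated there, we give the details.

We use Furstenberg's theorem in the following form \cite[Part A, Chapters II and
III]{BoLa}. Let $g_1,g_2,\ldots$ be independent random elements of $\SL(2,\RR)$
with a common, finitely supported law. Assume that the group generated by the
support is unbounded and leaves no finite nonempty set of lines invariant. Then
there is $\gamma>0$ such that
$\frac1n\mathbb E\log\|g_n\cdots g_1v\|\to\gamma$, uniformly over unit vectors
$v$.

\begin{prop}\label{local}
Almost surely, $J$ has simple pure point spectrum on $\ell^2(\NN_0,w)$.
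\end{prop}
\begin{proof}
Since $w_nu_n=w_{n+1}l_{n+1}$, the operator $J$ is unitarily equivalent to the
Jacobi matrix with off-diagonal entries $\sqrt{u_nl_{n+1}}$. So its spectrum is
simple, and we have to show that the spectral measure $\rho$ of the first basis
vector is atomic.

For $E\in\RR$ let $\phi_E$ be the sequence solving $J\phi=E\phi$ with
$\phi_E(0)=1$. The orthonormal polynomials of $\rho$ are
$p_n(E)=\sqrt{w_n/w_0}\,\phi_E(n)$. Define
\[
 v_n(E)=\sqrt{\frac{m_0}{m_n}}\begin{pmatrix}\phi_E(n+1)\\ \phi_E(n)\end{pmatrix},
 \qquad
 M_u(E)=\frac1{\sqrt q}\begin{pmatrix}E&u-d\\u&0\end{pmatrix}
 \quad(u=1,q).
\]
Then $\det M_u=1$, and (\ref{weights}) gives $v_n=M_{u_n}v_{n-1}$ for $n\ge1$,
as well as $\|v_n\|^2\le p_n^2+p_{n+1}^2\le d\|v_n\|^2$. Thus
$\sum_{n\ge1}n^{-2}\|v_n\|^2$ is $\rho$-integrable, and $\rho$-almost every $E$
satisfies
\begin{equation}\label{poly}
 \|v_n(E)\|\le n\quad\mbox{for all large }n.
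\end{equation}
We shall prove that each $E_0\notin\{0,\pm d\}$ has a neighborhood $I$ in which,
almost surely, every $E$ satisfying (\ref{poly}) is an eigenvalue. Countably many
such neighborhoods cover $\RR\setminus\{0,\pm d\}$. Hence $\rho$ is almost surely
carried by a countable set, as desired.

\smallskip\noindent{\em Large deviations.}
The matrix
\[ M_1^{-1}M_q=\frac1q\begin{pmatrix}q^2&0\\(q-1)E&1\end{pmatrix} \]
is hyperbolic, with eigenvectors $(0,1)$ and $(d,E)$. A finite invariant set of
lines can only contain these two eigenlines. But $M_1$ maps them to the lines
through $(1,0)$ and $(E,d)$, and neither of those is an eigenline if
$E\notin\{0,\pm d\}$. So Furstenberg's theorem applies at $E_0$ and yields
$\gamma>0$. Put $\delta=\gamma/20$ and
$\Pi_{a,b}=M_{u_b}\cdots M_{u_{a+1}}$. By continuity there are $n_1$ and a
compact interval $I$, with $E_0$ in its interior, such that
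\[
 \big|\mathbb E\log\|\Pi_{0,n_1}(E)v\|-\gamma n_1\big|\le\delta n_1
 \qquad(E\in I,\ \|v\|=1).
\]
The process $j\mapsto\log\|\Pi_{0,jn_1}(E)v\|$ therefore has uniformly bounded
increments, whose conditional expectations lie within $\delta n_1$ of
$\gamma n_1$. Azuma's inequality gives constants $C,c>0$ such that, for all
$n$, all $E\in I$ and all unit vectors $v$,
\begin{eqnarray}
 \mathbb P\big(\,|\log\|\Pi_{0,n}(E)v\|-\gamma n|>2\delta n\,\big)
   &\le& Ce^{-cn},\label{ld1}\\
 \mathbb P\big(\,|\log\|\Pi_{0,n}(E)\|-\gamma n|>3\delta n\,\big)
   &\le& Ce^{-cn}.\label{ld2}
\end{eqnarray}
Here (\ref{ld2}) follows by applying (\ref{ld1}) to two basis vectors and
enlarging $C$.

\smallskip\noindent{\em Elimination of the energy.}
The set $Z_N=\{E\in I:\|v_N(E)\|\le N\}$ depends only on $u_1,\ldots,u_N$. Since
$\|v_0\|\ge1$, estimate (\ref{ld1}) and Fubini's theorem show that its expected
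Lebesgue measure is $O(e^{-cN})$. By the Borel--Cantelli lemma, its measure is
almost surely at most $e^{-cN/2}$ for all large $N$. As $\|v_N\|^2$ is a
polynomial of degree $2N+2$, the set $Z_N$ consists of at most $2N+2$ closed
intervals. Let $Z_N'$ be the set of their left endpoints.

Put $\ell=\lceil\sqrt N\rceil$. For $n\in\{2N,2N+1\}$ consider the pairs
\begin{equation}\label{pairs}
 (a,b)=(n-\ell,n),\quad(n,n+\ell),\quad(n-\ell,n+\ell).
\end{equation}
The corresponding matrices $\Pi_{a,b}$ involve only variables $u_i$ with $i>N$,
and these are independent of $Z_N'$. So by (\ref{ld2}), the estimates
\begin{equation}\label{good}
 \big|\log\|\Pi_{a,b}(E)\|-\gamma(b-a)\big|\le3\delta(b-a)
\end{equation}
hold for all $E\in Z_N'$ and all pairs (\ref{pairs}), except on an event of
probability $O(Ne^{-c\sqrt N})$. This is summable, so almost surely they hold
for all large $N$. The matrices $\Pi_{a,b}$ have norm at least $1$, and their
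Lipschitz constants on $I$ are $e^{O(\sqrt N)}$. Each point of $Z_N$ is within
$e^{-cN/2}$ of $Z_N'$. Hence, for large $N$, (\ref{good}) holds on all of $Z_N$
with $4\delta$ in place of $3\delta$.

\smallskip\noindent{\em Decay.}
For $A,B\in\SL(2,\RR)$ and $v\in\RR^2$ we have
\begin{equation}\label{linalg}
 \|BA\|\,\|v\|\le\|A\|\,\|Bv\|+\|B\|\,\|A^{-1}v\|.
\end{equation}
Indeed, if $v,v'$ is an orthonormal basis, then
$BA=Bv\,(A^Tv)^T+Bv'\,(A^Tv')^T$ and $\|A^Tv'\|=\|A^{-1}v\|$.

Now let $E\in I$ satisfy (\ref{poly}), so that $E\in Z_N$ for all large $N$.
Given a large $n$, let $N=\lfloor n/2\rfloor$. We apply (\ref{linalg}) to
$A=\Pi_{n-\ell,n}$, $B=\Pi_{n,n+\ell}$ and $v=v_n$, and obtain
\[
 \|v_n\|\le\big(\|v_{n+\ell}\|+\|v_{n-\ell}\|\big)\,
   e^{(\gamma+4\delta)\ell-2(\gamma-4\delta)\ell}
 \le2n\,e^{-2\gamma\ell/5}.
\]
Since $\ell\ge\sqrt{\lfloor n/2\rfloor}$, the sequence $\|v_n(E)\|$ is
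square-summable. Thus $\phi_E\in\ell^2(\NN_0,w)$, and $E$ is an eigenvalue.
\end{proof}

\end{document}
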